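\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1cm,font=small]{caption}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def}\rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Number}[1]{\item[{\rm (#1)}]}

\begin{document}

\title{Fixed point free Lipschitz involutions \\ of the Hilbert ball and other unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An involution of a closed convex subset of a Banach space has a fixed point if its Lipschitz constant is smaller than $2$. It is a long-standing question whether any restriction on the constant is needed, in particular for the unit ball of Hilbert space. We answer it by constructing a Lipschitz involution of the ball that has not even approximate fixed points. The construction works in every Banach space that is a direct sum of two infinite-dimensional closed subspaces. We show that the ball of such a space is bi-Lipschitz equivalent to the product of a sphere and a ball. For Hilbert space and the other classical spaces, we obtain free maps of all finite periods with a common Lipschitz constant.
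\end{abstract}

\section{Introduction}
\label{sec:introduction}

In his work on the topology of convex bodies \cite{Kle1}, V.~Klee showed that an infinite-dimensional Hilbert space and its closed unit ball admit periodic homeomorphisms without fixed points. Metric conditions can rule out this phenomenon. Call a map $T$ an {\em involution} if $T^2 = \id$. Goebel and Z\l otkiewicz \cite{GoZl} proved that an $L$-Lipschitz involution of a non-empty closed convex subset of a Banach space has a fixed point whenever $L < 2$; see also \cite{Goe}. In Hilbert space, $L < \sqrt{\pi^2-3}$ suffices, by a result of Koter \cite{Kot}. Bounds for other periods are given, e.g., in \cite{Kir,GoPu,PeFe}, and a version for hyperconvex spaces in \cite{WiWo}.

These results are lower estimates of the following quantity. For a Banach space $X$ and $n \geq 2$, let $\gamma_n(X)$ be the infimum of all $L$ such that some non-empty closed convex subset of $X$ has a fixed point free $L$-Lipschitz self-map $T$ with $T^n = \id$. If there is no such map, put $\gamma_n(X) = \infty$. The problem that concerns us is whether $\gamma_2(X)$ can be finite:
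\begin{quote}
{\em Is there a Lipschitz involution of a closed convex set without fixed points? Is there one on the unit ball of Hilbert space?}
\end{quote}
For the background, see \cite{GoKi}, \cite[Chapter 9]{BeLi}, and \cite{PeFe}. To our knowledge, no example has been available in any Banach space, and for the Hilbert ball not even a uniformly continuous one.

Without periodicity, the matter is well understood. By the work of Nowak \cite{Now} and of Benyamini and Sternfeld \cite{BeSt}, the unit sphere $S_X$ of an infinite-dimensional space $X$ is a Lipschitz retract of the closed unit ball $B_X$. Lin and Sternfeld \cite{LiSt} found on every non-compact closed convex set a Lipschitz map without approximate fixed points. For maps whose iterates have a common Lipschitz constant, the exact threshold in Hilbert space has recently been shown to be $\pi/2$ \cite{Ma}. These results do not provide periodic maps. A retraction allows us to transfer the antipodal map from the sphere to the ball, but injectivity is lost on the way.

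We will transfer the antipodal map by means of a bijection. For an infinite-dimensional Hilbert space $H$, our result says that there are bi-Lipschitz equivalences
\begin{equation} \label{fml:Hilbert}
B_H \;\cong\; S_H \times B_H \qquad\text{and}\qquad S_H \;\cong\; S_H \times S_H.
\end{equation}
The isometry $(x,y) \mapsto (-x,y)$ of $S_H \times B_H$ moves every point by the distance $2$. Hence both questions have a positive answer. We obtain the same conclusion for the ball of any {\em decomposable} Banach space, that is, of any direct sum of two infinite-dimensional Banach spaces.

Our approach has a parallel in the paper \cite{VEG} of Vetterlein, Esteva, and Godo on logics of approximate entailment. In order to combine approximate conclusions, they arrange the universe as a product of chains, one for each independent parameter, and let the worst coordinate determine the distance. Neighbourhoods of {\em orthotopes}, that is, of products of intervals, can then be computed coordinatewise and commute with non-empty intersections \cite[Section 4]{VEG}. We face a similar task, since Lipschitz estimates on different pieces of a space must be combined and compactness is not available. We choose pieces that are orthotopes or lie over orthotopes.

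An example shows what has to be done. Consider the solid torus, the product of a circle and a disc. In each factor, choose two opposite poles, those of the disc on its boundary, and measure the position between the poles by a height in the chain $[0,\infty]$. Each point of the torus then has a pair of heights. For large $R$, the parts lying over the lower orthotope $[0,R]^2$ and over the upper orthotope $[1/R,\infty]^2$ are both half-balls. If they covered the torus, the torus would be a ball. But they miss two small corners; see Figure \ref{fig:corners}. In finite dimensions this defect cannot be repaired. We shall see that, if both factors are infinite-dimensional, two shears in each corner repair it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!8] (0,0) rectangle (3.5,3.5);
\fill[black!8] (0.5,0.5) rectangle (4,4);
\fill[black!18] (0.5,0.5) rectangle (3.5,3.5);
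\fill (0,3.5) rectangle (0.5,4);
\fill (3.5,0) rectangle (4,0.5);
\draw (0,0) rectangle (3.5,3.5);
\draw (0.5,0.5) rectangle (4,4);
\node[below left] at (0,0) {\small $(0,0)$};
\node[above right] at (4,4) {\small $(\infty,\infty)$};
\node[above left] at (0,4) {\small $(0,\infty)$};
\node[below right] at (4,0) {\small $(\infty,0)$};
\end{tikzpicture}
\caption{A chain is covered by a lower and an upper interval. In a product of two chains, the corresponding orthotopes leave two corners uncovered.}
\label{fig:corners}
\end{figure}

Three ideas are adapted from the literature. The fan in Lemma \ref{lem:fan} and its properties are essentially due to Lin and Sternfeld \cite{LiSt}. Theorem \ref{thm:two-charts} is a version of the fact that a closed manifold covered by two open cells is a sphere. It rests on the infinite repetition arguments that go back to Mazur \cite{Maz} and Brown \cite{Bro}; for the finite-dimensional Lipschitz theory, see \cite{LuVa}. Finally, moving a set by first turning it into a graph over an independent coordinate is a device of Klee \cite{Kle2}. We prove all that we need from these sources.

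Section \ref{sec:maps} provides the tools for building Lipschitz maps. In Section \ref{sec:chain}, we treat spaces with a single height and show that two charts determine such a space. In Section \ref{sec:product}, we pass to the product of two chains and obtain the main results. Section \ref{sec:conclusion} lists what remains open.

\section{Lipschitz Maps and Orthotopes}
\label{sec:maps}

Banach spaces are real unless stated otherwise, and $X \simeq X'$ means that $X$ and $X'$ are linearly isomorphic. Products of metric spaces carry the maximum metric and direct sums carry the maximum norm. We write $t_+ = \max(t,0)$.

\begin{definition}
An {\it equivalence} between metric spaces $M$ and $M'$ is a bijection $h \colon M \to M'$ such that $h$ and $h^{-1}$ are Lipschitz. If there is one, we write $M \cong M'$. If there is one that maps $D \subseteq M$ onto $D' \subseteq M'$, we write $(M,D) \cong (M',D')$.

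For $A \subseteq M$, let $U_\epsilon(A)$ be the set of all $x \in M$ such that $d(x,a) \leq \epsilon$ for some $a \in A$. We write $A \Subset B$ if $U_\epsilon(A) \subseteq B$ for some $\epsilon > 0$.
\end{definition}

The relation $\Subset$ is our substitute for compact containment. Part (i) of the next lemma is the metric form of the rule by which statements about independent parameters are combined in \cite{VEG}.

\begin{lemma} \label{lem:neighbourhoods}
The following holds for subsets of metric spaces.
\begin{enumerate}
\Number{i} If $A_1 \Subset B_1$ and $A_2 \Subset B_2$, then $A_1 \times A_2 \Subset B_1 \times B_2$.
\Number{ii} If $h \colon M \to M'$ is an equivalence and $A \Subset B$ in $M$, then $h(A) \Subset h(B)$.
\Number{iii} Let $A \Subset B$ in $M$ and let $M'$ be bounded. A map $f \colon M \to M'$ that is Lipschitz on $B$ and on $M \setminus A$ is Lipschitz.
\Number{iv} Let $A \Subset B$ in a bounded space $M$. An equivalence $B \to B$ that fixes each point of $B \setminus A$ extends by the identity to an equivalence $M \to M$.
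\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $U_\epsilon(A_1 \times A_2) = U_\epsilon(A_1) \times U_\epsilon(A_2)$.

(ii) If $h^{-1}$ is $L$-Lipschitz, then $U_{\epsilon/L}(h(A)) \subseteq h(U_\epsilon(A))$.

(iii) Let $U_\epsilon(A) \subseteq B$. Two points at distance at most $\epsilon$ lie both in $B$ or both in $M \setminus A$. For any other pair, the difference quotient of $f$ is at most $\operatorname{diam}(M')/\epsilon$.

(iv) Apply (iii) to the extension and to its inverse.
\end{proof}

We next record some standard ways of producing Lipschitz maps.

\begin{lemma} \label{lem:standard}
Let $X$ and $X'$ be Banach spaces.
\begin{enumerate}
\Number{i} If $f \colon S_X \to X'$ is $L$-Lipschitz, then the map $x \mapsto \|x\| f(x/\|x\|)$, $0 \mapsto 0$, is Lipschitz on $X$ with the constant $2L + \sup \|f\|$.
\Number{ii} If $I \colon X \to X'$ is an isomorphism, then the map $x \mapsto \|x\| \, Ix / \|Ix\|$, $0 \mapsto 0$, is a norm-preserving equivalence. In particular, $(B_X,S_X) \cong (B_{X'},S_{X'})$.
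\Number{iii} Let $N$ be a metric space. Let $k \colon X \times N \to X$ be Lipschitz, and $\frac12$-Lipschitz in the first variable. Then $(x,p) \mapsto (x + k(x,p), p)$ is an equivalence of $X \times N$ with itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from $\|x\| \cdot \big\| x/\|x\| - y/\|y\| \big\| \leq 2\|x-y\|$.

(ii) The inverse is given by the same formula with $I^{-1}$ in place of $I$. Both maps are Lipschitz by (i).

(iii) The map is bijective by the contraction principle. If $(x,p)$ and $(x',p')$ have the images $(y,p)$ and $(y',p')$, then $\frac12 \|x-x'\| \leq \|y-y'\| + \Lip(k)\, d(p,p')$.
\end{proof}

Infinite dimension will enter our argument through the following union of orthotopes. Let $e_0, e_1, \ldots$ be the unit vectors of $\ell_\infty$ and put
\[ Q_n \;=\; \{ \alpha e_n + \beta e_{n+1} \colon \alpha, \beta \geq 0 \}, \qquad
   \Delta \;=\; \bigcup_{n \geq 0} Q_n. \]
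We call $\Delta$, endowed with the metric of $\ell_\infty$, the {\it fan}.

\begin{lemma} \label{lem:fan}
There is a Lipschitz retraction $\rho \colon \ell_\infty \to \Delta$. Moreover, there is a bounded Lipschitz map $F \colon \Delta \to \Delta$ such that $\|F(a) - a\|_\infty \geq \frac14$ for all $a \in \Delta$.
\end{lemma}

\begin{proof}
For $a \in \ell_\infty$, let $m(a)$ be the distance from $a$ to $\Delta$, and put $\rho(a)_n = (a_n - m(a))_+$. Then $\rho$ is $2$-Lipschitz and fixes each point of $\Delta$. If $|i-j| \geq 2$, then every element of $\Delta$ vanishes at $i$ or at $j$, so that $m(a) \geq \min(a_i,a_j)$. Hence $\rho(a)$ vanishes at $i$ or at $j$. This shows that $\rho(a) \in \Delta$.

For $t \in [n,n+1]$, let $\omega(t) = (n+1-t)e_n + (t-n)e_{n+1}$. The path $\omega \colon [0,\infty) \to \Delta$ is $1$-Lipschitz, and $\omega(t)$ and $\omega(t')$ have disjoint supports if $|t-t'| \geq 2$. Each $a \in \Delta$ has the form $s\,\omega(t)$, where $s = \|a\|_1$ and where $t$ is unique if $s > 0$. Put $\mu(t) = \min(1,(t-2)_+)$ and
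\[ F(s\,\omega(t)) \;=\;
\begin{cases}
4\,(1 - s\mu(t))\; \omega(0) & \text{if $0 \leq s \leq 1$,} \\
4\,(1 - (2-s)\mu(t))\; \omega((t-3)_+) & \text{if $1 \leq s \leq 2$,} \\
4\; \omega((t+5s-13)_+) & \text{if $2 \leq s \leq 3$,} \\
4\; \omega(t+2) & \text{if $s \geq 3$.}
\end{cases} \]
At $s = 0$, the value does not depend on $t$. At $s = 1$, the first two expressions coincide if $t \leq 3$, and both vanish if $t \geq 3$. The adjacent expressions also agree at $s = 2$ and $s = 3$. Thus $F \colon \Delta \to \Delta$ is well defined and bounded.

The right-hand side is $20$-Lipschitz in $s$ and, for fixed $s$, it is $8s$-Lipschitz in $t$. Let $a = s\,\omega(t)$ and $a' = s'\omega(t')$, where $t,t' \in [n,n+1]$. Then $|s-s'| \leq 2\|a-a'\|_\infty$, and from $a_{n+1} = s(t-n)$ we get
\[ s\,|t-t'| \;\leq\; |a_{n+1} - a'_{n+1}| + |s-s'| \;\leq\; 3\|a-a'\|_\infty. \]
Hence $F$ is $64$-Lipschitz on each $Q_n$. These estimates can be combined because the $Q_n$ are orthotopes. Indeed, if $a \in Q_n$ and $a' \in Q_{n'}$, their coordinatewise minimum lies in $Q_n \cap Q_{n'}$ and has distance at most $\|a-a'\|_\infty$ from each of them. So $F$ is $128$-Lipschitz on $\Delta$.

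We finally claim that $\|F(a) - a\|_1 \geq 1$ for $a = s\,\omega(t)$. If $2 \leq s \leq 3$, or if $s \leq 2$ and $t \leq 2$, then $\|F(a)\|_1 = 4$ and $\|a\|_1 \leq 3$. In the remaining cases, $a$ and $F(a)$ have disjoint supports, so that $\|F(a)-a\|_1 = s + \|F(a)\|_1$. This is at least $1$ if $s \geq 1$, and at least $s + 4(1-s) \geq 1$ if $s \leq 1$. As $F(a) - a$ has at most four non-zero coordinates, the lemma follows.
\end{proof}

Every infinite-dimensional Banach space contains the fan as a Lipschitz retract. Consequently, a map without approximate fixed points can be routed through any second space of infinite dimension.

\begin{lemma} \label{lem:JK}
Let $Y_1$ and $Y_2$ be infinite-dimensional Banach spaces. Then there are Lipschitz maps $J \colon Y_2 \to Y_1$ and $K \colon Y_1 \to Y_2$ and an $\eta > 0$ such that, for all $u \in Y_1$ and $z \in Y_2$,
\[ \|J(z)\| \leq \tfrac14 \|z\|, \qquad \|K(u)\| \leq \tfrac18, \qquad \|z - K(J(z))\| \geq \eta. \]
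\end{lemma}

\begin{proof}
Let $i \in \{1,2\}$. Like every infinite-dimensional Banach space, $Y_i$ contains a normalised basic sequence $(y_n)_{n \geq 0}$ \cite[Theorem 1.a.5]{LiTz}. Its coefficient functionals are uniformly bounded. Extending them by the Hahn--Banach theorem, we get a bounded linear map $E_i \colon Y_i \to \ell_\infty$ with $E_i y_n = e_n$. Define
\[ \Lambda_i \colon \Delta \to Y_i, \;\; a \mapsto \textstyle\sum_n a_n y_n, \qquad
   p_i = \rho\, E_i \colon Y_i \to \Delta. \]
Then $\Lambda_i$ is $4$-Lipschitz, $p_i$ is Lipschitz, both maps send $0$ to $0$, and $p_i \Lambda_i = \id$.

Put $J_0 = \Lambda_1 p_2$ and $K_0 = \Lambda_2 F p_1$. Then $J_0(0) = 0$, the map $K_0$ is bounded, and $p_2 K_0 J_0 = F p_2$. By Lemma \ref{lem:fan},
\[ \Lip(p_2)\, \|z - K_0(J_0(z))\| \;\geq\; \|p_2(z) - F(p_2(z))\|_\infty \;\geq\; \tfrac14. \]
Choose $\alpha > 0$ such that $\alpha \sup \|K_0\| \leq \frac18$, and then $\beta > 0$ such that $\beta \Lip(J_0) \leq \alpha/4$. The maps $J(z) = \beta J_0(z/\alpha)$ and $K(u) = \alpha K_0(u/\beta)$ have the required properties, with $\eta = \alpha/(4\Lip(p_2))$.
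\end{proof}

\section{Spaces over a Chain}
\label{sec:chain}

In this section, we describe spheres and balls in a uniform way, as cones with a point at infinity. The norm then serves as a height with values in the chain $[0,\infty]$. Our aim is a criterion for recognising these spaces up to equivalence. No assumption on the dimension is needed.

A {\it cone} is a non-empty subset $P$ of a Banach space $E$ such that $tP \subseteq P$ for all $t \geq 0$. We put $P[r] = \{ x \in P \colon \|x\| \leq r \}$. Let $\tau \colon [0,\infty] \to [-1,1]$ be the increasing bijection given by $\tau(r) = r-1$ for $r \leq 1$ and $\tau(r) = 1 - 1/r$ for $r \geq 1$.

\begin{definition}
For a cone $P \subseteq E$, let $\widehat P = P \cup \{\infty\}$ and $\|\infty\| = \infty$. Define $\sigma \colon \widehat P \to E \oplus \R$ by
\[ \sigma(x) \;=\; \Big( \frac{x}{\max(1,\|x\|)^2},\; \tau(\|x\|) \Big), \qquad \sigma(\infty) = (0,1). \]
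We endow $\widehat P$ with the metric $d(x,y) = \|\sigma(x) - \sigma(y)\|$. The {\it inversion} $\iota \colon \widehat P \to \widehat P$ interchanges $0$ and $\infty$ and maps any other $x$ to $x/\|x\|^2$.
\end{definition}

The map $\sigma$ is a bijection onto $\{ (x,t) \in P \times \R \colon \|x\| + |t| = 1 \}$, and
\begin{equation} \label{fml:inverse}
\sigma^{-1}(x,t) \;=\; x/(1-t_+)^2 \qquad \text{for $t < 1$.}
\end{equation}
Thus $\widehat P$ is a bounded metric space. Under $\sigma$, the inversion becomes the reflection $(x,t) \mapsto (x,-t)$. Hence $\iota$ is an isometry.

\begin{lemma} \label{lem:models}
Let $E$ and $X$ be Banach spaces such that $X \simeq E \oplus \R$. Then $\widehat E \cong S_X$. Moreover, for $P = E \times [0,\infty)$ and $P_0 = E \times \{0\}$, we have $(\widehat P, \widehat P_0) \cong (B_X,S_X)$.
\end{lemma}

\begin{proof}
Let $X'$ be the space $E \times \R$ with the norm $\|x\| + |t|$. By Lemma \ref{lem:standard}(ii), we may assume that $X = X'$. Then $\sigma(\widehat E) = S_X$.

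Furthermore, $\sigma(\widehat P)$ consists of the triples $(x,\xi,t)$ with $\xi \geq 0$ and $\max(\|x\|,|\xi|) + |t| = 1$. We apply Lemma \ref{lem:standard}(ii), with $I$ the identity, to pass to the norm $\|x\| + |\xi| + |t|$. This multiplies each triple by a positive scalar and yields the set of triples with $\xi = 1 - \|x\| - |t| \geq 0$. Omitting $\xi$ is an equivalence of the latter set with $B_X$, under which the condition $\xi = 0$ describes $S_X$.
\end{proof}

We now single out the properties of $\widehat P$ that will turn out to characterise it.

\begin{definition} \label{def:atlas}
Let $P_0 \subseteq P$ be cones, let $M$ be a bounded metric space, and let $D \subseteq M$. A {\it $(P,P_0)$-chart} of $(M,D)$ is an injective map $\phi \colon P \to M$ such that
\begin{enumerate}
\Number{C1} $\phi$ restricts to an equivalence $P[r] \to \phi(P[r])$ for every $r > 0$;
\Number{C2} $\phi(P[r]) \Subset \phi(P[r'])$ whenever $0 < r < r'$;
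\Number{C3} $\phi^{-1}(D) = P_0$.
\end{enumerate}
A {\it $(P,P_0)$-atlas} of $(M,D)$ is a pair $\phi, \psi$ of such charts for which $\phi(0) \notin \psi(P)$, $\;\psi(0) \notin \phi(P)$, and $M = \phi(P[R]) \cup \psi(P[R])$ for some $R > 0$.
\end{definition}

\begin{lemma} \label{lem:standard-atlas}
Let $P_0 \subseteq P$ be cones. The inclusion $P \to \widehat P$ and the restriction of $\iota$ to $P$ form a $(P,P_0)$-atlas of $(\widehat P, \widehat P_0)$.
\end{lemma}

\begin{proof}
The map $\sigma$ is Lipschitz on $P[r]$. By (\ref{fml:inverse}) and $\tau(r) < 1$, its inverse is Lipschitz on $\sigma(P[r])$. So the inclusion satisfies (C1). Condition (C2) follows from $d(x,y) \geq |\tau(\|x\|) - \tau(\|y\|)|$, and (C3) is clear. Since $\iota$ is a bijective isometry preserving $\widehat P_0$, its restriction to $P$ is a chart as well. The two charts omit $\infty$ and $0$, respectively, and we may take $R = 1$.
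\end{proof}

To prove the converse, we use the atlas to build an equivalence that moves points from one pole to the other and is a dilation near both poles. Any two such maps with the same dilation factor are conjugate. The conjugacy is self-similar at the second pole and therefore Lipschitz.

\begin{theorem} \label{thm:two-charts}
If $(M,D)$ has a $(P,P_0)$-atlas, then $(M,D) \cong (\widehat P, \widehat P_0)$.
\end{theorem}

\begin{proof}
Let $\phi, \psi$ be an atlas of $(M,D)$, and let $\phi', \psi'$ be an atlas of $(M',D') = (\widehat P, \widehat P_0)$. All objects that we define for $M$ are defined in the same way for $M'$ and are then marked by a prime. Composing the charts with a dilation of $P$, we may assume that $R = 1$ for both atlases.

By (C2), $\phi(0)$ has a positive distance from $\psi(P[2])$, and likewise with $\phi$ and $\psi$ interchanged. Hence we can choose a $\lambda \geq 2$ such that
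\begin{equation} \label{fml:disjoint}
\phi(P[1/\lambda]) \cap \psi(P[2]) \;=\; \emptyset \;=\; \psi(P[1/\lambda]) \cap \phi(P[2]),
\end{equation}
and such that the same holds in $M'$.

Let $\alpha \colon [0,3] \to [0,3]$ be the piecewise linear bijection determined by $\alpha(0) = 0$, $\alpha(1/\lambda) = 1$, $\alpha(2) = 2$, and $\alpha(3) = 3$. The functions $\alpha(r)/r$ and $\alpha^{-1}(r)/r$ are constant near $0$ and thus Lipschitz on $(0,3]$. Hence $m(x) = \alpha(\|x\|)\, x/\|x\|$, $\;m(0) = 0$, defines an equivalence of $P[3]$ with itself. It equals $x \mapsto \lambda x$ on $P[1/\lambda]$ and the identity outside $P[2]$. By Lemma \ref{lem:neighbourhoods}(iv), $\phi m \phi^{-1}$ and $\psi m \psi^{-1}$ extend by the identity to equivalences $a$ and $b$ of $M$, respectively. Put
\[ g \;=\; b^{-1} a. \]
Since $m$ multiplies each vector by a positive scalar, (C3) implies $g(D) = D$. From (\ref{fml:disjoint}) we get
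\begin{equation} \label{fml:dilation}
g^{-1}(\phi(x)) = \phi(x/\lambda) \quad\text{and}\quad g(\psi(x)) = \psi(x/\lambda)
\qquad \text{for $x \in P[1/\lambda]$.}
\end{equation}
For $n \geq 0$, let
\[ A_n \;=\; g^n(\phi(P[1/\lambda])), \qquad C_n \;=\; g^n(\psi(P[1/\lambda])) \;=\; \psi(P[\lambda^{-n-1}]). \]
We have $a(M \setminus A_0) = M \setminus \phi(P[1]) \subseteq \psi(P[1])$ and $b^{-1}(\psi(P[1])) = C_0$. Thus $M \setminus A_1 \subseteq C_0$. Moreover, $A_0 \cap C_0 = \emptyset$ by (\ref{fml:disjoint}). Applying $g^n$, we obtain
\begin{equation} \label{fml:nested}
A_n \;\subseteq\; M \setminus C_n \;\subseteq\; A_{n+1}.
\end{equation}
In particular, the sets $A_n$ increase and their union is $M \setminus \{\psi(0)\}$.

We next define the conjugacy. Let $h_0 = \phi' \phi^{-1} \colon A_0 \to A_0'$ and
\[ h_n \;=\; (g')^n \, h_0 \, g^{-n} \colon A_n \to A_n'. \]
Each $h_n$ is an equivalence and maps $D \cap A_n$ onto $D' \cap A_n'$. By (\ref{fml:dilation}), $h_0 g^{-1} = (g')^{-1} h_0$ on $A_0$, so $h_{n+1}$ extends $h_n$. Let $h$ be the union of the $h_n$, supplemented by $h(\psi(0)) = \psi'(0)$. Then $h \colon M \to M'$ is a bijection and $hg = g'h$. As $0 \in P_0$, we also have $h(D) = D'$. By (\ref{fml:nested}), $h$ is Lipschitz on each of the sets $M \setminus C_n$.

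We claim that $h$ is Lipschitz on $C_1$. By (\ref{fml:nested}), we have $h(C_1) \subseteq h(M \setminus A_1) = M' \setminus A_1' \subseteq C_0'$. So we may consider
\[ k \;=\; (\psi')^{-1} h\, \psi \colon\; P[\lambda^{-2}] \to P[\lambda^{-1}], \]
and by (C1) it suffices to show that $k$ is Lipschitz. From $hg = g'h$ and (\ref{fml:dilation}) it follows that
\begin{equation} \label{fml:self-similar}
k(x/\lambda) \;=\; k(x)/\lambda \qquad \text{for $x \in P[\lambda^{-2}]$.}
\end{equation}
Since $h$ is Lipschitz on $M \setminus C_3$, the map $k$ is Lipschitz on $P[\lambda^{-2}] \setminus P[\lambda^{-4}]$, say with the constant $L$. Let $x, y \in P[\lambda^{-2}]$ be distinct and $\|y\| \leq \|x\|$. We multiply both points by the power of $\lambda$ that achieves $\lambda^{-3} < \|x\| \leq \lambda^{-2}$. By (\ref{fml:self-similar}), this does not change the quotient $\|k(x)-k(y)\| / \|x-y\|$. If now $\|y\| > \lambda^{-4}$, the quotient is at most $L$. Otherwise, it is at most $2\lambda^{-1}/(\lambda^{-3} - \lambda^{-4})$. The claim is proved.

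Thus $h$ is Lipschitz on $C_1$ and on $M \setminus C_2$, and $C_2 \Subset C_1$ by (C2). By Lemma \ref{lem:neighbourhoods}(iii), $h$ is Lipschitz. Interchanging $M$ and $M'$ in the construction yields $h^{-1}$, which is consequently Lipschitz too.
\end{proof}

\section{Spaces over a Product of Chains}
\label{sec:product}

We now consider the product of a sphere and a ball. It comes with four charts, one for each corner of $[0,\infty]^2$. In order to apply Theorem \ref{thm:two-charts}, we have to cover it by two.

We fix infinite-dimensional Banach spaces $Y_1$ and $Y_2$ and put
\[ P_1 = Y_1, \qquad P_2 = Y_2 \times [0,\infty), \qquad P_{20} = Y_2 \times \{0\}, \]
as well as $P = P_1 \times P_2$ and $P_0 = P_1 \times P_{20}$. The elements of $P$ are written $w = (u,v) = (u,z,\xi)$, where $u \in P_1$ and $v = (z,\xi) \in P_2$.

The sets $\{u = 0\}$ and $\{v = 0\}$ cross at the origin of $P$. The decisive observation is that a local modification moves the first one to a positive distance from the second.

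\begin{lemma} \label{lem:uncrossing}
There are an equivalence $\Phi \colon P \to P$ and a $\delta \in (0,\frac12)$ with the following properties:
\begin{enumerate}
\Number{i} $\Phi$ is the identity outside $P[\frac12]$, and $\Phi(P_0) = P_0$.
\Number{ii} If $\Phi(u,v) = (u',v')$, then $\|u\| \geq \delta$ or $\|v'\| \geq \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$, $K$, and $\eta$ be as in Lemma \ref{lem:JK}; we may assume that $\eta \leq \frac18$. Put $\theta(w) = \min(1,(2-4\|w\|)_+)$. This function is $4$-Lipschitz, equals $1$ on $P[\frac14]$, and vanishes outside $P[\frac12]$. For $w = (u,z,\xi) \in P$, let
\[ \Phi_1(w) = (u + \theta(w) J(z),\; z,\; \xi), \qquad
   \Phi_2(w) = (u,\; z - \theta(w) K(u),\; \xi). \]
For any second point $\bar w = (\bar u, \bar z, \bar\xi)$, we have
\begin{align*}
\|\theta(w)J(z) - \theta(\bar w)J(\bar z)\| &\;\leq\; \tfrac12 \|w-\bar w\| + \|J(z) - J(\bar z)\|, \\
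\|\theta(w)K(u) - \theta(\bar w)K(\bar u)\| &\;\leq\; \tfrac12 \|w-\bar w\| + \|K(u) - K(\bar u)\|.
\end{align*}
Indeed, the left-hand sides vanish unless one of the two points, say $w$, lies in $P[\frac12]$, and in that case $\|J(z)\| \leq \frac18$ and $\|K(u)\| \leq \frac18$. By Lemma \ref{lem:standard}(iii), applied to the variables $u$ and $z$, respectively, $\Phi_1$ and $\Phi_2$ are equivalences of $P$ with itself. Their composition $\Phi = \Phi_2 \Phi_1$ satisfies (i).

Let $\Phi(0,v) = (u',v')$, where $v = (z,\xi)$. We show that $\|v'\| \geq \eta$.

{\it Case 1.} $\|v\| \leq \frac14$. Then $\Phi_1(0,v) = (J(z),v)$, and this point is again in $P[\frac14]$. Hence $v' = (z - K(J(z)), \xi)$ and $\|v'\| \geq \eta$.

{\it Case 2.} $\|v\| > \frac14$. The map $\Phi_1$ does not change $v$, and $\Phi_2$ changes it by at most $\frac18$. Hence $\|v'\| \geq \frac18 \geq \eta$.

Let now $(u,v)$ be arbitrary and $\Phi(u,v) = (u',v')$. Comparing with $\Phi(0,v)$, we get $\|v'\| \geq \eta - \Lip(\Phi)\|u\|$. So (ii) holds with $\delta = \eta/(1+\Lip(\Phi))$.
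\end{proof}

We insert $\Phi$ into one of the two corners of Figure \ref{fig:corners} and its inverse into the other.

\begin{lemma} \label{lem:product-atlas}
Let $M = \widehat P_1 \times \widehat P_2$ and $D = \widehat P_1 \times \widehat P_{20}$. Then $(M,D)$ has a $(P,P_0)$-atlas.
\end{lemma}

\begin{proof}
Consider the following maps from $P$ to $M$:
\begin{align*}
\kappa_{00}(u,v) &= (u,v), & \kappa_{01}(u,v) &= (u,\iota v), \\
\kappa_{10}(u,v) &= (\iota u,v), & \kappa_{11}(u,v) &= (\iota u,\iota v).
\end{align*}
Since $P[r] = P_1[r] \times P_2[r]$, all four are charts of $(M,D)$, by Lemmas \ref{lem:standard-atlas} and \ref{lem:neighbourhoods}(i).

By the heights of a point $(x_1,x_2) \in M$ we mean the pair $(\|x_1\|,\|x_2\|) \in [0,\infty]^2$. The sets $N_{01} = \kappa_{01}(P[\frac12])$ and $N_{10} = \kappa_{10}(P[\frac12])$ consist of the points whose heights lie in the orthotopes $[0,\frac12] \times [2,\infty]$ and $[2,\infty] \times [0,\frac12]$, respectively. In particular, they are disjoint.

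Let $\Phi$ and $\delta$ be as in Lemma \ref{lem:uncrossing}. Note that $\Phi$ maps $P[r]$ onto itself for each $r \geq \frac12$. We define
\[ \Theta \;=\;
\begin{cases}
\kappa_{01}\, \Phi\, \kappa_{01}^{-1} & \text{on $N_{01}$,} \\
\kappa_{10}\, \Phi^{-1} \kappa_{10}^{-1} & \text{on $N_{10}$,} \\
\id & \text{elsewhere.}
\end{cases} \]
We have $N_{01} \Subset \kappa_{01}(P[1])$ and $N_{10} \Subset \kappa_{10}(P[1])$. By Lemma \ref{lem:neighbourhoods}(iv), $\Theta$ is therefore a composition of two equivalences of $M$. It maps $D$ onto $D$ and fixes $(0,0)$ and $(\infty,\infty)$. Put
\[ \phi = \kappa_{00}, \qquad \psi = \Theta\, \kappa_{11}. \]
By Lemma \ref{lem:neighbourhoods}(ii), $\psi$ is a chart. Moreover, $\phi(0) = (0,0) \notin \psi(P)$ and $\psi(0) = (\infty,\infty) \notin \phi(P)$.

Let $R = 1/\delta > 2$. It remains to prove that $M = \phi(P[R]) \cup \psi(P[R])$. The sets $\kappa_{00}(P[R])$ and $\kappa_{11}(P[R])$ consist of the points with heights in $[0,R]^2$ and $[\delta,\infty]^2$, respectively. So we have to show: if one height of $x \in M$ is smaller than $\delta$, then both heights of $\Theta(x)$ are at most $R$.

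{\it Case 1.} $x = (u,\iota v) \in N_{01}$. The second height is at least $2$, so $\|u\| < \delta$. Hence $(u',v') = \Phi(u,v)$ satisfies $\|u'\| \leq \frac12$ and $\|v'\| \geq \delta$. Both heights of $\Theta(x) = (u',\iota v')$ are at most $R$.

{\it Case 2.} $x = (\iota u',v') \in N_{10}$. This time $\|v'\| < \delta$. Hence $(u,v) = \Phi^{-1}(u',v')$ satisfies $\|u\| \geq \delta$ and $\|v\| \leq \frac12$. Both heights of $\Theta(x) = (\iota u,v)$ are at most $R$.

{\it Case 3.} $x \notin N_{01} \cup N_{10}$. Then $\Theta(x) = x$. As one height of $x$ is smaller than $\frac12$, the other one is smaller than $2$.
\end{proof}

We arrive at the product decomposition of the ball.

\begin{theorem} \label{thm:product}
Let $X \simeq Z \oplus V$, where $Z$ and $V$ are infinite-dimensional Banach spaces, and let $W = V \oplus \R$. Then
\[ (B_X,\; S_X) \;\cong\; (S_Z \times B_W,\; S_Z \times S_W). \]
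\end{theorem}

\begin{proof}
Let $Y_1$ be a closed hyperplane of $Z$ and let $Y_2 = V$. Then $Z \simeq Y_1 \oplus \R$, $\;W = Y_2 \oplus \R$, and $X \simeq Y_1 \oplus Y_2 \oplus \R$. Lemma \ref{lem:models} gives
\[ \widehat P_1 \cong S_Z, \qquad (\widehat P_2, \widehat P_{20}) \cong (B_W,S_W), \qquad (\widehat P, \widehat P_0) \cong (B_X,S_X). \]
By Lemma \ref{lem:product-atlas} and Theorem \ref{thm:two-charts}, $(\widehat P_1 \times \widehat P_2,\; \widehat P_1 \times \widehat P_{20}) \cong (\widehat P, \widehat P_0)$.
\end{proof}

For an infinite-dimensional Hilbert space $H$, we have $H \simeq H \oplus H \simeq H \oplus \R$. In view of Lemma \ref{lem:standard}(ii), we have thus proved (\ref{fml:Hilbert}). We can now answer the questions of Section \ref{sec:introduction}.

\begin{theorem} \label{thm:involution}
Let $X \simeq Z \oplus V$, where $Z$ and $V$ are infinite-dimensional Banach spaces.
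\begin{enumerate}
\Number{i} There is a Lipschitz involution $T \colon X \to X$ such that $T(B_X) = B_X$ and
\[ \inf_{x \in X} \|T(x) - x\| \;>\; 0. \]
\Number{ii} Assume that $Z$ is the real space underlying a complex Banach space. Then there are $L, c > 0$ and an action $(T_\zeta)_{|\zeta| = 1}$ of the circle group on $X$ by $L$-Lipschitz maps such that $T_\zeta(B_X) = B_X$ and $\|T_\zeta(x) - x\| \geq c\,|\zeta - 1|$ for all $\zeta$ and $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the group $\{1,-1\}$ in case (i) and the circle group in case (ii). It acts isometrically on $S_Z \times B_W$ by $\zeta \cdot (p,q) = (\zeta p,q)$, and $\zeta$ moves every point by the distance $|\zeta - 1|$. Let $h \colon B_X \to S_Z \times B_W$ be the equivalence from Theorem \ref{thm:product} and put
\[ T_\zeta(x) \;=\; h^{-1}(\zeta \cdot h(x)) \qquad \text{for $x \in B_X$.} \]
This is an action of $G$ on $B_X$ by maps with the Lipschitz constant $L_0 = \Lip(h)\Lip(h^{-1})$. With $c = 1/\Lip(h)$, we have $\|T_\zeta(x) - x\| \geq c\,|\zeta-1|$.

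As $h(S_X) = S_Z \times S_W$, each $T_\zeta$ maps $S_X$ onto itself. Hence the formula $T_\zeta(x) = \|x\|\, T_\zeta(x/\|x\|)$ for $\|x\| \geq 1$ extends the action to $X$, and the lower bound on the displacement persists. By Lemma \ref{lem:standard}(i), $T_\zeta$ is $(2L_0+1)$-Lipschitz on $\{ x \colon \|x\| \geq 1 \}$. A segment from a point of $B_X$ to a point outside $B_X$ meets $S_X$, so the same constant is valid on $X$. This proves (ii), and for (i) we take $T = T_{-1}$.
\end{proof}

Recall that an infinite-dimensional Banach space is {\it hereditarily indecomposable} if none of its closed subspaces is decomposable. Part (ii) of the following corollary applies to all infinite-dimensional Hilbert spaces, to $c_0$ and $C[0,1]$, and to $\ell_p$ and $L_p[0,1]$ for $1 \leq p \leq \infty$.

\begin{corollary} \label{cor:gamma}
Let $X$ be an infinite-dimensional Banach space.
\begin{enumerate}
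\Number{i} If $X$ is not hereditarily indecomposable, then $\gamma_2(X) < \infty$.
\Number{ii} If $X \simeq X \oplus X$, then $\sup_{n \geq 2} \gamma_n(X) < \infty$. Moreover, every finite group $G$ acts on $B_X$ by Lipschitz maps in such a way that $\inf_{x} \|gx - x\| > 0$ for each $g \neq 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{thm:involution}(i) to a decomposable closed subspace of $X$.

(ii) Let $Z$ be a complexification of $X$. As a real space, $Z \simeq X \oplus X \simeq X$, and so $X \simeq Z \oplus X$. The first assertion follows from Theorem \ref{thm:involution}(ii), with $\zeta$ a primitive $n$-th root of unity.

For the second assertion, we use the usual induced actions. For each cyclic subgroup $C$ of $G$, choose an injective homomorphism $\chi$ from $C$ to the circle group. Let $N_C$ be the set of maps $f \colon G \to S_Z$ with $f(cx) = \chi(c)f(x)$ for all $c \in C$ and $x \in G$, endowed with the maximum metric. Then $N_C$ is isometric to $(S_Z)^{[G:C]}$, and $G$ acts isometrically on it by $(gf)(x) = f(xg)$. Evaluation at $1$ shows that $c \in C$ moves every $f$ by at least $|\chi(c)-1|$. Taking the product over all $C$, we get an isometric action on some power $(S_Z)^k$ in which the displacement of each $g \neq 1$ is bounded away from $0$.

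Finally, $X \oplus \R^j \simeq Z \oplus (X \oplus \R^j)$ for all $j \geq 0$. Hence $k$ applications of Theorem \ref{thm:product} give $B_X \cong (S_Z)^k \times B_{X \oplus \R^k}$. We let $G$ act trivially on the last factor and transfer the action to $B_X$.
\end{proof}

Let us look once more at the solid torus of Section \ref{sec:introduction}, which corresponds to $Y_1 = Y_2 = \R$. Every step of this section would apply to it, except for the choice of $J$ and $K$. Indeed, $KJ$ would be a bounded continuous self-map of $\R$ and would have a fixed point. Thus Lemma \ref{lem:JK} is the only place at which infinite dimension is used.

\section{Conclusions}
\label{sec:conclusion}

We have shown that periodicity and a Lipschitz condition together do not force a self-map of a ball to have a fixed point, or even approximate fixed points. In the first step, we saw that a bounded space covered by two suitable conical charts is determined up to bi-Lipschitz equivalence. In the second step, we viewed the product of a sphere and a ball as lying over a product of two chains. The lower and the upper orthotope provide two charts, and in infinite dimensions one of them can be deformed so as to cover the remaining corners. As a result, the ball of a decomposable space $Z \oplus V$ inherits the symmetries of the sphere of $Z$.

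Some questions are not settled by these arguments. Our Lipschitz constants are large and we have not tried to optimise them. The exact value of $\gamma_2(\ell_2)$, which now lies in $[\sqrt{\pi^2-3}, \infty)$, remains to be found, and we do not know whether the bound $2$ of \cite{GoZl} is optimal in some Banach space. Furthermore, our construction needs two independent infinite-dimensional coordinates and hence says nothing about the unit ball of an indecomposable space. Finally, our equivalences map boundaries to boundaries. They do not decide whether the Hilbert ball is bi-Lipschitz equivalent to its own sphere; cf.\ \cite[Chapter 9]{BeLi}.

\end{document}
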